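\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{prop}[df]{Proposition}
\newtheorem{ex}[df]{Example}
\newtheorem{thm}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}
\newtheorem{lem}[df]{Lemma}
\newtheorem{fact}[df]{Fact}
\newtheorem*{thm*}{Theorem}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\vp}{{\vec{\pi}}}
\newcommand{\vs}{{\vec{\sigma}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbo}{\mathsf{b}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\dn}{\mathrm{det}}

\title{\bf Kac Determinant and Singular Vectors of\\ Ding-Iohara-Miki Algebra at Arbitrary Level}
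\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Ohkubo's Kac determinant formula from the level $N$ representation of the Ding-Iohara-Miki algebra to an arbitrary tensor product of MacMahon modules and Fock modules of the three colours. These products realize every quasi-finite highest weight. We prove that the determinant decides irreducibility; for products of Fock modules this holds whenever none of $q$, $t$, $q/t$ is a root of unity. Singular vectors are obtained as generalized Macdonald functions. We also construct PBW type bases when at most one Fock colour occurs, and show that such a basis need not exist for three colours.
\end{abstract}

\section{Introduction}

{\bf\Large 1.1.}
Singular vectors of the Virasoro algebra are described by Jack functions \cite{MY}, and those of the deformed $W$-algebra by Macdonald functions \cite{AKOS}. The highest weights at which they occur are the zeros of the Kac determinant, which was computed in the deformed case by Bouwknegt and Pilch \cite{BP}.

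In the five-dimensional AGT correspondence these algebras appear through the level $N$ representation of the Ding-Iohara-Miki (DIM) algebra, a tensor product of $N$ Fock modules with parameters $u_1,\dots,u_N$ \cite{AFHKSY}. Ohkubo \cite[Theorem 3.1]{O1} (see also \cite{O2,FOS}) proved that the Gram determinant of its PBW type vectors of degree $n$ is
\begin{equation}\label{eq:Ohkubo}
\prod_{i\ne j}\ \prod_{r,s\ge1}(u_i-q^st^{-r}u_j)^{P^{(N)}(n-rs)},
\end{equation}
multiplied by an explicit monomial and by factors $1-q^k$, $1-t^{k}$. Here $P^{(N)}(n)$ counts $N$-tuples of partitions of total size $n$. He also identified singular vectors with generalized Macdonald functions.

\vspace{1em}\noindent{\bf\Large 1.2.}
The level $N$ representations form a small part of the highest weight theory. The DIM algebra is symmetric in
\[
q_1=q,\qquad q_2=t^{-1},\qquad q_3=t/q,
\]
and by Miki's classification \cite{Miki} its quasi-finite highest weights are all the rational functions $\prod_i(z-v_i)/(z-u_i)$ with $u_i,v_i\neq0$. A single factor $(z-v)/(z-u)$ belongs to the MacMahon module \cite{FJMM1}, whose level $v/u$ is arbitrary. For $v=q_cu$ it also belongs to the smaller Fock module of colour $c\in\{1,2,3\}$. Formula \eqref{eq:Ohkubo} is the case where all factors are Fock modules of colour $3$. Mixed colours give the $q$-deformed corner vertex algebras \cite{BFM,GaR,HMNW}.

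Several related results are known. For one MacMahon module the determinant can be read off from \cite{FJMM1}. In the undeformed setting, determinant formulas for some modules of the Lie algebra $W_{1+\infty}$ are given in \cite{AFMO}, the vacuum determinant of the two-parameter $W_{1+\infty}$ algebra is computed in low degrees in \cite{Pr}, and degenerate modules of corner vertex algebras are studied in \cite{PR}. We know of no earlier formula for general tensor products.

\vspace{1em}\noindent{\bf\Large 1.3.}
We assign the colour $0$ to the MacMahon module. Let $\cF=L_1\otimes\dots\otimes L_N$, where $L_i$ has colour $c_i\in\{0,1,2,3\}$ and highest weight $(z-v_i)/(z-u_i)$. Put
\[
B_0=\Z_{\ge0}^3,\quad B_c=\{s\in B_0\mid s_c=0\},\quad
\chi_s=q_1^{s_1}q_2^{s_2}q_3^{s_3},\quad \|s\|=\textstyle\prod_{c=1}^3(s_c+1).
\]
A basis of $\cF$ is labelled by tuples $\vp=(\pi^{(1)},\dots,\pi^{(N)})$ of plane partitions $\pi^{(i)}\subset B_{c_i}$. Let $P(n)$ be the number of tuples with $n$ boxes. The Kac determinant $\dn_n$ is the greatest common divisor of the minors of size $P(n)$ of the Gram matrix of \emph{all} descendants of degree $n$ (Definition \ref{df:Kac}). Our main result is the following (Theorem \ref{thm:Kac}).

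\begin{thm*}
For all $N$ and all colours, $\dn_n$ is equal up to a unit to
\begin{equation}\label{eq:main}
\prod_{i,j=1}^Nd_{ij}(n),\qquad
d_{ij}(n):=\prod_{s\in B_{c_i}\cap B_{c_j}}(v_i-\chi_su_j)^{m_{ij}(s;n)}.
\end{equation}
Here $d_{ii}(n):=1$ if $c_i\ne0$, and in all other cases
\begin{equation}\label{eq:exp}
m_{ij}(s;n):=
\begin{cases}
\#\{\vp\vdash n\mid s\in\pi^{(j)}\}, & c_i=0,\\
\#\{\vp\vdash n\mid s\in\pi^{(i)}\}, & c_i\ne0,\ c_j=0,\\
P(n-\|s\|), & c_i=c_j\ne0,\\
\sum_{k\ge1}(-1)^{k-1}P\bigl(n-k\|s\|-\tbinom k2\bigr), & c_i\ne c_j,\ \ c_i,c_j\ne0.
\end{cases}
\end{equation}
\end{thm*}

If all colours are $3$, then $v_i-\chi_su_j=q_3(u_i-q^{s_1+1}t^{-s_2-1}u_j)$ and we recover \eqref{eq:Ohkubo}. If all colours are $0$, the formula covers every quasi-finite highest weight.

A greatest common divisor could miss degenerations of codimension two. We prove that the zeros of \eqref{eq:main} nevertheless account for all reducibility (Theorem \ref{thm:irr}). For products of Fock modules this includes the values $q^at^b=1$. We construct singular vectors as generalized Macdonald functions (Theorem \ref{thm:sing}). Finally, $\dn_n$ is the Gram determinant of a PBW type basis if at most one Fock colour occurs. For three colours the descendants need not form a free module, so the greatest common divisor cannot be avoided (Theorem \ref{thm:PBW}).

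The results have the following limits. We assume that $u_i,v_i\neq0$ and that no $q_c$ is a root of unity, so the prefactor in Ohkubo's formula is a unit for us. MacMahon factors are allowed only when $q$ and $t$ are multiplicatively independent, as in \cite{FJMM1}. We leave open whether the descendants form a free module when exactly two Fock colours occur.

\vspace{1em}\noindent{\bf\Large 1.4.}
The proof uses no screening currents. We write $\dn_n=D_n^+D_n^-$, where the two factors come from covectors and from vectors, and we show that they are coprime. Their ratio is a product of norms of generalized Macdonald functions. The cancellations in this product are evaluated by three classical $q$-series identities.

Several ingredients adapt known ideas. The Pieri rule for one Fock colour is proved by Bourgine, Cassia and Stoyan \cite{BCS}. Lemma \ref{lem:rough} follows the method of Chari and Pressley \cite{CP}. Lemma \ref{lem:step} adapts the argument of Kang, Kashiwara, Kim and Oh for real modules \cite{KKKO}; for quantum affine algebras the reduction of cyclicity to pairs is due to Hernandez \cite{H}. Free fermions for a pair of colours are used in \cite[Appendix A]{FJM} to construct the R-matrix. The use of slope subalgebras in Section \ref{sec:PBW} follows Negu\c{t} \cite{N2}.

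\vspace{1em}\noindent{\bf\Large 1.5.}
Section \ref{sec:review} recalls the algebra and its modules and derives the Pieri rule. Section \ref{sec:Kac} treats the determinant and the singular vectors, Section \ref{sec:irr} irreducibility, and Section \ref{sec:PBW} PBW type bases. Two independent computations are placed in the appendices.

\section*{Notations}

\begin{itemize}
\item Elements of $B_0$ are called boxes, and $[s]:=\{s'\in B_0\mid s'_c\le s_c\ (\forall c)\}$. A \emph{diagram of colour $c$} is a finite set $\pi\subset B_c$ such that $s\in\pi$ implies $[s]\subset\pi$. We put $\chi_\pi:=\sum_{s\in\pi}\chi_s$.
\item $\vp\vdash n$ means $\sum_i|\pi^{(i)}|=n$. The \emph{weight} of a box $s\in\pi^{(i)}$ is $\chi_su_i$.
\item $Z_0:=\prod_{d\ge1}(1-x^d)^{-d}$, $Z_c:=\prod_{d\ge1}(1-x^d)^{-1}$ for $c\ne0$, and $Z:=\prod_iZ_{c_i}=\sum_nP(n)x^n$. We set $P(n)=0$ for $n<0$.
\item $\kappa:=\prod_{c=1}^3(1-q_c)=\sum_{c=1}^3(q_c^{-1}-q_c)$. Further $w_0:=1$, $w_c:=1-q_c$ for $c\neq0$, and $\kappa_c:=\kappa/w_c$. A bar denotes the substitution $q_c\mapsto q_c^{-1}$, so $\bar\kappa=-\kappa$ and $\bar\kappa_c=q_c\kappa_c$ for $c\ne0$.
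\item $G^\pm(z):=\prod_{c=1}^3(1-q_c^{\pm1}z)$, $g(z):=G^+(z)/G^-(z)$, and $(y)_m:=\prod_{k=0}^{m-1}(1-yx^k)$.
\end{itemize}

\section{DIM algebra and generalized Macdonald functions}\label{sec:review}

\subsection{Review of the DIM algebra}

We use the conventions of \cite[Appendix B]{O1}, with $\psi_0^\pm=1$ and $X^\pm:=(1-q_3^{\pm1})x^\pm$. This rescaling makes the symmetry in $q_1,q_2,q_3$ visible.

\begin{df}
The algebra $\cU$ is generated by a central element $\gamma^{\pm1/2}$ and the modes of $X^\pm(z)=\sum_{n\in\Z}X_n^\pm z^{-n}$ and $\psi^\pm(z)=1+\sum_{\pm n>0}\psi_n^\pm z^{-n}$. The relations are $[\psi^\pm(z),\psi^\pm(w)]=0$, $[X_0^\pm,[X_1^\pm,X_{-1}^\pm]]=0$ and
\begin{gather*}
\psi^+(z)\psi^-(w)=\frac{g(\gamma w/z)}{g(\gamma^{-1}w/z)}\psi^-(w)\psi^+(z),\\
\psi^+(z)X^\pm(w)=g(\gamma^{\mp1/2}w/z)^{\mp1}X^\pm(w)\psi^+(z),\\
\psi^-(z)X^\pm(w)=g(\gamma^{\mp1/2}z/w)^{\pm1}X^\pm(w)\psi^-(z),\\
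[X^+(z),X^-(w)]=\kappa\bigl(\delta(\gamma^{-1}z/w)\psi^+(\gamma^{1/2}w)-\delta(\gamma z/w)\psi^-(\gamma^{-1/2}w)\bigr),\\
G^\mp(z/w)X^\pm(z)X^\pm(w)=G^\pm(z/w)X^\pm(w)X^\pm(z),
\end{gather*}
where $\delta(z)=\sum_{n\in\Z}z^n$. The coproduct is given by $\Delta\gamma^{1/2}=\gamma^{1/2}\otimes\gamma^{1/2}$ and
\begin{align*}
\Delta\psi^\pm(z)&=\psi^\pm(\gamma_{(2)}^{\pm1/2}z)\otimes\psi^\pm(\gamma_{(1)}^{\mp1/2}z),\\
\Delta X^+(z)&=X^+(z)\otimes1+\psi^-(\gamma_{(1)}^{1/2}z)\otimes X^+(\gamma_{(1)}z),\\
\Delta X^-(z)&=X^-(\gamma_{(2)}z)\otimes\psi^+(\gamma_{(2)}^{1/2}z)+1\otimes X^-(z).
\end{align*}
\end{df}

Put $H:=-X_0^+/\kappa$, $e_0:=-\gamma^{1/2}\psi^-_{-1}$ and $f_0:=\gamma^{1/2}\psi_1^+/\kappa$. The relations give
\begin{equation}\label{eq:low}
[f_0,e_0]=1-\gamma^2,\qquad [f_0,H]=X_1^+/\kappa,\qquad [[f_0,H],e_0]=X_0^+ .
\end{equation}
Miki's automorphism turns these elements into a second set of Drinfeld generators. With the normalization fixed by \eqref{eq:low}, the statement is as follows.

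\begin{fact}[\cite{Miki}; see also \cite{FJMM2}]\label{fact:Miki}
There are elements $e_k,f_k$ ($k\in\Z$) such that
\[
e_{k+1}=[H,e_k],\quad f_{k+1}=[f_k,H],\quad \kappa e_{k-1}=[X_0^-,e_k],\quad \kappa f_{k-1}=[f_k,X_0^-],
\]
and $e(z)=\sum e_kz^{-k}$, $f(z)=\sum f_kz^{-k}$ satisfy $[f(z),e(w)]=\delta(z/w)(\Psi(z)-\Psi^-(z))$. Here $\Psi(z)=\sum_{k\ge0}\Psi_kz^{-k}$ and $\Psi^-(z)=\gamma^2+O(z)$ have mutually commuting coefficients, $\Psi_0=1$, $\Psi_1=-\kappa H$, and
\begin{equation}\label{eq:Psie}
\Psi(z)e(w)=g(w/z)^{-1}e(w)\Psi(z),\qquad \Psi(z)f(w)=g(w/z)f(w)\Psi(z).
\end{equation}
The same relations hold for $\Psi^-(z)$, expanded in $z/w$. There is an anti-involution which exchanges $e_k$ with $f_k$ and fixes $\Psi(z)$, $\Psi^-(z)$.
\end{fact}

The original generators are recovered from the $e_k,f_k$ by commutators, dividing only by $\kappa$ and $\gamma^{1/2}$.

\subsection{Fock modules and MacMahon modules}

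Fix colours $c_1,\dots,c_N$. Let $\gamma_i^{1/2}:=q_{c_i}^{1/4}$ if $c_i\ne0$, let $\gamma_i^{1/2}$ be an indeterminate if $c_i=0$, and put $v_i:=\gamma_i^2u_i$.

\begin{df}
Let $\cR$ be the complex Laurent polynomial ring in $q_1^{1/4}$, $q_2^{1/4}$, the $u_i$ and the indeterminates $\gamma_i^{1/2}$, with all $1-q_c^k$ ($k\geq1$) inverted. If some $c_i$ is $0$, we invert all $1-q_1^aq_2^b$ with $(a,b)\ne(0,0)$. This is a unique factorization domain. We write $\cK$ for its fraction field and $\doteq$ for equality up to a unit of $\cR$. A \emph{point} is a homomorphism from $\cR$ to a field.
\end{df}

For $c=c_i\ne0$, the module $L_i$ is the Fock space $\cR[\sa_{-1},\sa_{-2},\dots]\ket0$ of the bosons
\[
[\sa_n,\sa_{-m}]=-\frac{\delta_{n,m}}n\prod_{c'\in\{1,2,3\}\setminus\{c\}}(1-q_{c'}^n)\qquad(n,m>0).
\]
The action \cite{FHHSY} is $\gamma^{1/2}=q_c^{1/4}$ and
\begin{equation}\label{eq:Fock}
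\begin{aligned}
X^+(z)&=w_cu_i\exp\Bigl(\sum_{n>0}\sa_{-n}z^n\Bigr)\exp\Bigl(\sum_{n>0}\sa_nz^{-n}\Bigr),\\
X^-(z)&=\bar w_cu_i^{-1}\exp\Bigl(-\sum_{n>0}q_c^{n/2}\sa_{-n}z^n\Bigr)\exp\Bigl(-\sum_{n>0}q_c^{n/2}\sa_nz^{-n}\Bigr),\\
\psi^\pm(z)&=\exp\Bigl(\sum_{n>0}(1-q_c^n)q_c^{-n/4}\sa_{\pm n}z^{\mp n}\Bigr).
\end{aligned}
\end{equation}
It is irreducible at every point, already under the modes of $\psi^\pm(z)$. For $c_i=0$, $L_i$ is the MacMahon module, with $\gamma^{1/2}=\gamma_i^{1/2}$.

\begin{fact}[\cite{FHHSY,FJMM1,FJMM2}]\label{fact:modules}
Over $\cK$, the module $L_i$ has a basis $\ket\pi$ labelled by the diagrams of colour $c_i$. The vector $\ket\pi$ has degree $|\pi|$, and $\Psi(z)$ acts on it by
\[
\Psi^{(i)}_\pi(z):=\frac{z-v_i}{z-u_i}\prod_{s\in\pi}g(\chi_su_i/z)^{-1}.
\]
The operator $e_0$ adds a box and $f_0$ removes a box, in all possible ways and with nonzero coefficients.

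If $c_i\ne0$, the $\ket\pi$ are the Macdonald functions. They specialize to a basis at every point where $q_1,q_2$ are multiplicatively independent. If $c_i=0$, the coefficients of $e_0$ are units of $\cR$, and the coefficient of $f_0$ removing $s$ is a unit times $v_i-\chi_su_i$.
\end{fact}

For $c_i=0$ we take $L_i$ to be the $\cR$-span of the $\ket\pi$. Then the degree $n$ part $\cF_n$ of $\cF=L_1\otimes\dots\otimes L_N$ is free of rank $P(n)$ over $\cR$, and the identities of Fact \ref{fact:Miki} hold on $\cF$ at every point. The vacuum vector and covector are denoted by $\ket0$ and $\bra0$.

\subsection{Generalized Macdonald functions and the Pieri rule}

Write $\cF=L\otimes L'$, where $L$ is the product of an initial segment of the factors. An operator has \emph{shift} $d$ if it raises the degree in $L$ by $d$. We write $O(d)$ for a sum of operators of shift at least $d$. The last formula of the next lemma is standard \cite{FJMM2}.

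\begin{lem}\label{lem:coprod}
For $k\ge1$ we have on $L\otimes L'$
\begin{align}
f_k&=f_k\otimes1+\sum_{j=1}^k\gamma^{-1}\Psi_{k-j}\otimes f_j+O(1),\label{eq:Df}\\
e_k&=\gamma\otimes e_k+\sum_{j=0}^ke_j\otimes\Psi_{k-j}+O(2),\label{eq:De}\\
\Psi(z)&=\Psi(z)\otimes\Psi(z)+O(1).\label{eq:DPsi}
\end{align}
Formula \eqref{eq:De} also holds for $k=0$.
\end{lem}

\begin{proof}
The coproduct and \eqref{eq:low} give $e_0=e_0\otimes1+\gamma\otimes e_0$, $f_0=f_0\otimes1+\gamma\otimes f_0$ and
\[
H=H^0+\gamma^{-1}e_0\otimes f_1+O(2),\qquad H^0:=H\otimes1+1\otimes H.
\]
Hence the part of $f_k$ of lowest shift is $f_k\otimes 1$, and its part $\phi_k$ of shift $0$ satisfies
$\phi_{k+1}=[\phi_k,H^0]+\gamma^{-1}[f_k,e_0]\otimes f_1$. In particular $\phi_1=(\gamma+\gamma^{-1}(1-\gamma^2))\otimes f_1=\gamma^{-1}\otimes f_1$, and \eqref{eq:Df} follows by induction. The part $\phi'_k$ of $e_k$ of shift $1$ satisfies $\phi'_{k+1}=[H^0,\phi'_k]+e_0\otimes\Psi_{k+1}$, which gives \eqref{eq:De}. Finally \eqref{eq:DPsi} follows from $\Psi_k=[f_k,e_0]$.
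\end{proof}

For tuples of the same size, write $\vs<\vp$ if $\sum_{i\le k}|\sigma^{(i)}|\ge\sum_{i\le k}|\pi^{(i)}|$ for all $k$, with strict inequality for some $k$. By \eqref{eq:DPsi}, $\Psi(z)$ is triangular in the basis $\ket\vp:=\bigotimes_i\ket{\pi^{(i)}}$, with diagonal entries $\Psi_\vp:=\prod_i\Psi^{(i)}_{\pi^{(i)}}$. A diagram meets each line $s+\Z(1,1,1)$ in an initial segment, so $\chi_\pi$ determines $\pi$. Thus $H$ has simple spectrum over $\cK$.

\begin{df}
The generalized Macdonald function $\ket{P_\vp}$ is the eigenvector of $H$ of the form $\ket\vp+\sum_{\vs<\vp}c_{\vp,\vs}\ket\vs$ with $c_{\vp,\vs}\in\cK$. It satisfies $\Psi(z)\ket{P_\vp}=\Psi_\vp(z)\ket{P_\vp}$.
\end{df}

In the group ring of the multiplicative group, the divisor of $\prod_yg(y/z)^{-1}$ is $\prod_c(1-[q_c])\cdot\sum_y[y]$. Since $q_c$ has infinite order, $1-[q_c]$ is not a zero divisor. Hence
\begin{equation}\label{eq:weights}
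\text{at every point, the function $\textstyle\prod_yg(y/z)^{-1}$ determines the multiset of the $y$.}
\end{equation}

\begin{prop}\label{prop:Pieri}
In the basis $\ket{P_\vp}$, the operator $e_k$ adds one box and $f_k$ removes one box. Let $\vs$ be obtained from $\vp$ by adding a box of weight $y$ to $\pi^{(i)}$. Then the matrix elements of $e_k$ and $f_k$ between $\vp$ and $\vs$ are $y^k\se$ and $y^k\sff$, where
\begin{equation}\label{eq:Pieri}
\se=\gamma_1\cdots\gamma_{i-1}\,\se^{(i)}\prod_{j>i}\Psi^{(j)}_{\pi^{(j)}}(y),\qquad
\sff=(\gamma_1\cdots\gamma_{i-1})^{-1}\,\sff^{(i)}\prod_{j<i}\Psi^{(j)}_{\pi^{(j)}}(y),
\end{equation}
and $\se^{(i)},\sff^{(i)}$ are the corresponding matrix elements of $e_0,f_0$ in $L_i$.
\end{prop}

\begin{proof}
Suppose that $e_k$ has a nonzero matrix element from $\vp$ to $\vs$, or $f_k$ one from $\vs$ to $\vp$. Let $y$ be the eigenvalue of $H$ at $\vs$ minus that at $\vp$. The matrix element is proportional to $y^k$, and \eqref{eq:Psie} gives $\Psi_\vs=\Psi_\vp\,g(y/z)^{-1}$. By \eqref{eq:weights}, $\vs$ is $\vp$ with a box of weight $y$ added.

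The weights of the addable and removable boxes of $\vp$ are pairwise distinct. So the diagonal entries of $\Psi_k=[f_k,e_0]$ give $\se\,\sff=y^{-1}\operatorname{Res}_{z=y}\Psi_\vp(z)$. Comparing with the same identity in $L_i$, we get
$\se\,\sff=\se^{(i)}\sff^{(i)}\prod_{j\ne i}\Psi^{(j)}_{\pi^{(j)}}(y)$.
It remains to find one of $\se$, $\sff$. Take $L'=L_N$. The component of $\ket{P_\vp}$ of lowest degree in $L$ is a generalized Macdonald function of $L$ tensored with $\ket{\pi^{(N)}}$. If $i=N$, the lowest component of $e_0\ket{P_\vp}$ gives $\se=\gamma_1\cdots\gamma_{N-1}\se^{(N)}$. If $i<N$, the lowest component of $f_0\ket{P_\vs}$ shows that $\sff$ is the same as in $L$, and we use induction on $N$.
\end{proof}

Put $A_n(z):=\prod_j\prod_{s\in B_{c_j},\,\|s\|\le n}(z-\chi_su_j)=\sum_lA_{n,l}z^l$. Proposition \ref{prop:Pieri} implies, for all $k\in\Z$,
\begin{equation}\label{eq:ann}
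\sum_lA_{n,l}f_{k+l}=0\ \text{ in degrees}\le n,\qquad \sum_lA_{n,l}e_{k+l}=0\ \text{ in degrees}<n.
\end{equation}
These identities hold at every point. Since $A_n(0)$ is a unit, on each $\cF_n$ all $e_k,f_k$ are $\cR$-linear combinations of those with $k\ge1$.

\section{Kac determinant and singular vectors}\label{sec:Kac}

\subsection{Kac determinant}

\begin{df}\label{df:Kac}
The Kac matrix of degree $n$ has the entries $\bra0ab\ket0$. Here $b$ and $a$ run over all monomials in the generators of $\cU$ which raise, respectively lower, the degree by $n$. The Kac determinant $\dn_n\in\cR$ is the greatest common divisor of its minors of size $P(n)$.
\end{df}

By Fact \ref{fact:Miki} it suffices to use the vectors $e_{k_n}\cdots e_{k_1}\ket0$ and the covectors $\bra0f_{k_1}\cdots f_{k_n}$. Let $M_n^-$ and $M_n^+$ be the matrices whose columns are their coordinates in dual $\cR$-bases. Let $D_n^\pm$ be the greatest common divisor of the maximal minors of $M_n^\pm$. The minors of size $P(n)$ of ${}^tM^+_nM_n^-$ are exactly the products of a maximal minor of $M_n^+$ and one of $M_n^-$. Hence $\dn_n\doteq D_n^+D_n^-$.

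\begin{thm}\label{thm:Kac}
With $d_{ij}(n)$ defined by \eqref{eq:main} and \eqref{eq:exp},
\[
D_n^+\doteq\prod_{i\le j}d_{ij}(n),\qquad D_n^-\doteq\prod_{i>j}d_{ij}(n),\qquad \dn_n\doteq\prod_{i,j}d_{ij}(n).
\]
\end{thm}

The exponent $m_{ij}(s;n)$ is positive if $\|s\|\le n$ and zero otherwise. This is clear except in the last case of \eqref{eq:exp}. There the exponent is the coefficient of $x^n$ in $\sum_{k\text{ odd}}x^{k\|s\|+\binom k2}(1-x^{\|s\|+k})Z$, and $(1-x^l)Z$ has positive coefficients for $l\ge2$.

\begin{ex}
For $(c_1,c_2)=(1,2)$ and $(c_1,c_2)=(0,0)$ we get, respectively,
\[
\dn_3\doteq\prod_{i\ne j}(v_i-u_j)^4(v_i-q_3u_j)^2(v_i-q_3^2u_j),\qquad
\dn_2\doteq\prod_{i,j}\Bigl((v_i-u_j)^4\prod_{c=1}^3(v_i-q_cu_j)\Bigr).
\]
\end{ex}

\subsection{Proof of Theorem \ref{thm:Kac}}

Fix a point. A \emph{singular vector} is a nonzero homogeneous vector of positive degree which is killed by all $f_k$. By Fact \ref{fact:Miki}, a singular vector of degree $m$ generates a submodule contained in degrees $\ge m$. So it is killed by every element of $\cU$ which lowers the degree.

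We call a module \emph{$n$-cocyclic} if it has no singular vector of degree $\le n$. Equivalently, $M_m^+$ has rank $P(m)$ for all $m\le n$. Dually, it is \emph{$n$-cyclic} if $M_m^-$ has rank $P(m)$ for all $m\le n$. A Fock module has both properties. By Fact \ref{fact:modules}, a MacMahon module is $n$-cyclic, and it is $n$-cocyclic if $v_i\ne\chi_su_i$ for $\|s\|\le n$.

\subsubsection*{A first bound for the zeros}

\begin{lem}\label{lem:rough}
Let $\cF=L\otimes L'$, where $L$ and $L'$ have index sets $I$ and $I'$. Put $p:=\bra0\otimes1:\cF\to L'$. Let $w\in\cF$ be a singular vector of degree $\le n$.
\begin{enumerate}
\item[(1)] If $L$ is $n$-cocyclic, then $p(w)\ne0$.
\item[(2)] If $v_i\ne\chi_su_j$ for all $i\in I$, $j\in I'$ and $s\in B_{c_j}$ with $\|s\|\le n$, then $f_kp(w)=0$ for all $k$.
\end{enumerate}
Hence, under the condition in (2), $\cF$ is $n$-cocyclic if $L$ and $L'$ are. Dually, suppose that $v_j\ne\chi_su_i$ for all $i\in I$, $j\in I'$ and $s\in B_{c_i}$ with $\|s\|\le n$. Then $\cF$ is $n$-cyclic if $L$ and $L'$ are.
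\end{lem}

\begin{proof}
By \eqref{eq:Df}, the component of $w$ of lowest degree in $L$ is killed by all $f_k\otimes1$. This proves (1). For (2), put $f_+(z):=\sum_{k\ge1}f_kz^{-k}$. Applying $p$ to $f_+(z)w=0$ gives
\[
(\bra0f_+(z)\otimes1)w+\prod_{i\in I}\Bigl(\gamma_i^{-1}\frac{z-v_i}{z-u_i}\Bigr)f_+(z)p(w)=0.
\]
By \eqref{eq:ann} for $L$ in degree $1$, the first term times $\prod_{i\in I}(z-u_i)$ is a polynomial in $z$. So $\prod_{i\in I}(z-v_i)f_+(z)p(w)$ is a polynomial. The same is true for $A_n(z)f_+(z)p(w)$, with $A_n$ taken for $L'$. The two scalar factors are coprime. Therefore $f_+(z)p(w)$ is a polynomial, and so it is zero.

For the dual statement, let $\xi\neq0$ be a covector of degree $m\le n$ killed by all $e_k$. By \eqref{eq:De}, its component of lowest degree in $L'$ is killed by all $1\otimes e_k$. Hence $\xi_0:=\xi(\,\cdot\otimes\ket0)$ is nonzero. With $e_+(z):=\sum_{k\ge0}e_kz^{-k}$, formula \eqref{eq:De} gives
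\[
\Bigl(\prod_{i\in I}\gamma_i\Bigr)\xi\bigl(\,\cdot\otimes e_+(z)\ket0\bigr)+\prod_{j\in I'}\frac{z-v_j}{z-u_j}\ \xi_0e_+(z)=0.
\]
As before $\xi_0e_+(z)$ is a polynomial. Thus $\xi_0$ is killed by all $e_k$, and $m=0$.
\end{proof}

In particular $\cF$ is irreducible over $\cK$, and $D_n^\pm\neq0$. For two different Fock colours we need a sharper statement. It is proved in Appendix \ref{app:fermion}.

\begin{lem}\label{lem:pair}
Let $c_1,c_2\neq0$, and consider a point with $q_{c_1}\ne q_{c_2}$. If $v_1\ne\chi_su_2$ for all $s\in B_{c_1}\cap B_{c_2}$, then $L_1\otimes L_2$ has no singular vector.
\end{lem}

Over $\cK$, the modules $L_j\otimes L_i$ and $L_i\otimes L_j$ are irreducible with the same highest weight. So there is a unique isomorphism
\[
r_{ij}:L_j\otimes L_i\longrightarrow L_i\otimes L_j
\]
fixing the vacuum, and $r_{ji}=r_{ij}^{-1}$. It satisfies $\bra0f_{k_1}\cdots f_{k_n}r_{ij}=\bra0f_{k_1}\cdots f_{k_n}$. By Cramer's rule,
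\begin{equation}\label{eq:reg}
D_n^+(L_i\otimes L_j)\cdot r_{ij}\ \text{ has entries in $\cR$ in degree $n$.}
\end{equation}

\subsubsection*{Coprimality}

\begin{prop}\label{prop:coprime}
$D_n^+$ and $D_n^-$ are coprime. So are $\prod_{i\le j}d_{ij}(n)$ and $\prod_{i>j}d_{ij}(n)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rough}, every prime factor of $D_n^-$ has the form $v_j-\chi_su_i$ with $i<j$ and $s\in B_{c_i}$. The same holds for $\prod_{i>j}d_{ij}(n)$. We work at the generic point of such a divisor. There $u_j$ is expressed by the other variables, which remain independent. So among the equalities $v_k=\chi_{s'}u_l$ with $k\le l$ and $s'\in B_{c_l}$, only those with $(k,l)=(i,j)$ can hold. If none holds, then $\cF$ is $n$-cocyclic by Lemma \ref{lem:rough}, and we are done.

Suppose that $v_i=\chi_{s'}u_j$. Then $\gamma_i^2\gamma_j^2=\chi_{s+s'}$, so $c_i,c_j\ne0$ and
\[
s+s'-\mathbf 1_{c_i}-\mathbf 1_{c_j}\in\Z(1,1,1),
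\]
where $\mathbf 1_c$ is the $c$-th unit vector. A coordinate of this vector with index different from $c_i,c_j$ is nonnegative. If $s'$ were in $B_{c_i}$, its $c_i$-th coordinate would be negative. Hence $s'\notin B_{c_i}$. This proves the second assertion. It also shows that $c_i\ne c_j$ and that Lemma \ref{lem:pair} applies to $L_i\otimes L_j$.

For $k\ne i,j$, both $L_k\otimes L_j$ and $L_j\otimes L_k$ have no singular vector by Lemma \ref{lem:rough}. By \eqref{eq:reg} they are isomorphic. So we may move $L_j$ next to $L_i$. Lemma \ref{lem:rough}, with $L_i\otimes L_j$ treated as one block, now shows that $\cF$ is $n$-cocyclic. Thus $D_n^+$ does not vanish on the divisor.
\end{proof}

\subsubsection*{The ratio $D_n^+/D_n^-$}

Over $\cK$, the irreducible module $\cF$ has a symmetric form with $(\ket0,\ket0)=1$ and $(e_kw,w')=(w,f_kw')$. Let $S_n$ be its matrix in an $\cR$-basis of $\cF_n$. Then $M_n^+=S_nM_n^-$. Therefore
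\begin{equation}\label{eq:S}
\det S_n\doteq D_n^+/D_n^-,\qquad\text{and $D_n^-S_n$ has entries in $\cR$.}
\end{equation}
The $\ket{P_\vp}$ are orthogonal, and adding a box multiplies the norm by $\sff/\se$. We build $\pi^{(1)},\pi^{(2)},\dots$ in this order. By \eqref{eq:Pieri},
\[
(\ket{P_\vp},\ket{P_\vp})\doteq\prod_i(\ket{\pi^{(i)}},\ket{\pi^{(i)}})\prod_{i<j}k_{ij}(\vp),\qquad
k_{ij}(\vp):=\frac{\prod_{s\in\pi^{(j)}}\Psi^{(i)}_{\pi^{(i)}}(\chi_su_j)}{\prod_{s\in\pi^{(i)}}\Psi^{(j)}_\emptyset(\chi_su_i)}.
\]
The form on a Fock factor is unimodular, by \eqref{eq:S} for $N=1$. On a MacMahon factor we have $(\ket\pi,\ket\pi)\doteq\prod_{s\in\pi}(v_i-\chi_su_i)$. The transition from $\ket\vp$ to $\ket{P_\vp}$ is unitriangular. Hence
\begin{equation}\label{eq:ratio}
D_n^+/D_n^-\doteq\prod_id_{ii}(n)\prod_{i<j}\prod_{\vp\vdash n}k_{ij}(\vp).
\end{equation}

To evaluate this product we use the following averages, computed in Appendix \ref{app:average}. For an integer combination of monomials $\xi$ in $q_1,q_2$, put $E(\sum n_\xi\xi):=\prod_\xi(\xi x)_\infty^{n_\xi}$.

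\begin{lem}\label{lem:average}
Let $\langle\chi\rangle_c:=Z_c^{-1}\sum_\pi x^{|\pi|}\chi_\pi$, the sum being over the diagrams of colour $c$. Then $1-\kappa_c\langle\chi\rangle_c=E(\kappa_c)$ for $c=0,1,2,3$.
\end{lem}

\begin{prop}\label{prop:k}
For $i<j$ we have $\prod_{\vp\vdash n}k_{ij}(\vp)\doteq d_{ij}(n)/d_{ji}(n)$.
\end{prop}

\begin{proof}
Write $c=c_i$, $c'=c_j$, $\pi=\pi^{(i)}$, $\rho=\pi^{(j)}$. If $c=0$, then $k_{ij}$ contains the factor $\prod_{s\in\rho}(v_i-\chi_su_j)$, whose product over $\vp\vdash n$ is $d_{ij}(n)$. If $c'=0$, it contains $\prod_{s\in\pi}(v_j-\chi_su_i)^{-1}$, which gives $d_{ji}(n)^{-1}$.

Up to a unit, the rest of $k_{ij}$ is a product $\prod_\xi(u_i-\xi u_j)^{n_\xi}$. We record it by $\Theta:=\sum n_\xi\xi$. From the formula for $\Psi^{(i)}_\pi$,
\[
\Theta=w_{c'}\bar\chi_\pi-\bar w_c\chi_\rho-\kappa\bar\chi_\pi\chi_\rho
=\frac{\bar w_cw_{c'}}\kappa\Bigl((1-\bar\kappa_c\bar\chi_\pi)(1-\kappa_{c'}\chi_\rho)-1\Bigr).
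\]
By Lemma \ref{lem:average}, $\sum_\vp x^{|\vp|}\Theta=Z\,T_{cc'}$, where
\[
T_{cc'}:=\frac{\bar w_cw_{c'}}\kappa\bigl(E(\bar\kappa_c+\kappa_{c'})-1\bigr).
\]
We compute $T_{cc'}$ in each case, using the symmetry of the colours.

\emph{Two MacMahon modules.} Since $\bar\kappa+\kappa=0$, we have $T_{00}=0$.

\emph{One MacMahon module.} For $c\ne0$ we have $\bar\kappa_c+\kappa=\kappa_c$ and $\bar\kappa+\kappa_c=\bar\kappa_c$. Lemma \ref{lem:average} then gives
\[
T_{c0}=q_c^{-1}\langle\chi\rangle_c,\qquad T_{0c}=-q_c\overline{\langle\chi\rangle_c}.
\]
The first records $\prod_\vp\prod_{s\in\pi^{(i)}}(v_i-\chi_su_j)=d_{ij}(n)$. The second records $d_{ji}(n)^{-1}$.

\emph{Equal Fock colours.} We use Kronecker's identity, a special case of Ramanujan's ${}_1\psi_1$ sum \cite{GR}:
\[
\frac{(x)_\infty^2(ab)_\infty(x/ab)_\infty}{(a)_\infty(x/a)_\infty(b)_\infty(x/b)_\infty}
=\frac{1-ab}{(1-a)(1-b)}+\sum_{k,l\ge1}x^{kl}(a^kb^l-a^{-k}b^{-l}).
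\]
For $(a,b)=(q_1,q_2)$ it says that $T_{33}=\sum_{k,l\ge1}x^{kl}(q_1^kq_2^l-q_1^{-k}q_2^{-l})$. With $s=(k-1,l-1,0)$, the two monomials record $v_i-\chi_su_j$ and $v_j-\chi_su_i$, and $\|s\|=kl$.

\emph{Different Fock colours.} We have $\bar\kappa_1+\kappa_2=2-q_3-q_3^{-1}$ and $\bar w_1w_2/\kappa=-q_1^{-1}(1-q_3)^{-1}$. The classical partial fraction expansion
\[
\frac{(x)_\infty^2}{(a)_\infty(x/a)_\infty}=\sum_{k\in\Z}\frac{(-1)^kx^{k(k+1)/2}}{1-ax^k}
\]
at $a=q_3$ gives
\[
T_{12}=q_1^{-1}\sum_{k,m\ge1}(-1)^{k-1}x^{km+\binom k2}\bigl(q_3^{m-1}-q_3^{-m}\bigr).
\]
With $s=(0,0,m-1)$, the monomials $q_1^{-1}q_3^{m-1}$ and $q_1^{-1}q_3^{-m}=q_2q_3^{1-m}$ record $v_i-\chi_su_j$ and $v_j-\chi_su_i$, and $\|s\|=m$.

In each case the coefficient of $x^n$ in $Z\,T_{cc'}$ gives the remaining exponents in \eqref{eq:exp}.
\end{proof}

By \eqref{eq:ratio} and Proposition \ref{prop:k}, $D_n^+/D_n^-\doteq\prod_{i\le j}d_{ij}(n)\big/\prod_{i>j}d_{ij}(n)$. Both fractions are reduced by Proposition \ref{prop:coprime}. This proves Theorem \ref{thm:Kac}. \qed

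\subsection{Singular vectors and generalized Macdonald functions}

The next theorem gives singular vectors of the kind found in \cite[Section 3.3]{O1}, with a single nonempty diagram. It allows all colours and does not require the degenerate factors to be adjacent.

\begin{thm}\label{thm:sing}
Consider a point where $q_1,q_2$ are multiplicatively independent. Let $\vp$ have a nonempty diagram $\rho$ in the $j$-th place and empty diagrams elsewhere. Assume that
\begin{enumerate}
\item[(a)] $\chi_su_j\ne u_i$ for all $s\in\rho$ and $i<j$;
\item[(b)] for each removable box $s$ of $\rho$ there is $i\le j$ with $\chi_su_j=v_i$.
\end{enumerate}
Then $\ket{P_\vp}$ is regular at this point, and its value is a singular vector.
\end{thm}

\begin{proof}
Every $\vs<\vp$ has a box of weight $u_i$ for some $i<j$. By (a) and \eqref{eq:weights}, there is $k=k(\vs)$ such that the coefficients $\Psi_{\vs,k}$ and $\Psi_{\vp,k}$ differ at the point. Hence
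\[
\ket{P_\vp}=\prod_{\vs<\vp}\frac{\Psi_k-\Psi_{\vs,k}}{\Psi_{\vp,k}-\Psi_{\vs,k}}\ \ket\vp
\]
is regular, and it is nonzero by triangularity. The same applies after removing a box from $\rho$. By \eqref{eq:Pieri}, the coefficient of $f_k$ removing a box of weight $y$ is a unit times $\sff^{(j)}\prod_{i<j}(y-v_i)/(y-u_i)$. It vanishes by (a) and (b). Note that $i=j$ can occur in (b) only if $c_j=0$, and then $\sff^{(j)}$ vanishes.
\end{proof}

\begin{cor}
Let $i<j$, and let $s\in B_{c_i}\cap B_{c_j}$ have a zero coordinate. At the generic point of the divisor $v_i=\chi_su_j$, the singular vector of smallest degree is unique up to a scalar. It is $\ket{P_\vp}$ with the cuboid $[s]$ in the $j$-th place and empty diagrams elsewhere.
\end{cor}

\begin{proof}
Condition (b) is clear. Condition (a) needs checking only for the index $i$, and only if $c_i\ne0$. In that case $u_i=\chi_{s'}u_j$ with $s'=s+(1,1,1)-\mathbf 1_{c_i}\in B_{c_i}\setminus[s]$, and $\chi$ is injective on $B_{c_i}\supset[s]$. So the vector is singular. By Theorem \ref{thm:Kac}, the order of $D_n^+$ along the divisor is $0$ for $n<\|s\|$ and $1$ for $n=\|s\|$. This order bounds the corank of $M_n^+$.
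\end{proof}

\section{Irreducibility}\label{sec:irr}

\begin{thm}\label{thm:irr}
(1) Consider a point where $q_1,q_2$ are multiplicatively independent. Then $\cF$ has a singular vector of degree $\le n$ if and only if $\prod_{i\le j}d_{ij}(n)=0$. The Kac matrix of degree $n$ has rank $P(n)$ if and only if $\dn_n\ne0$.

(2) Consider any point at which distinct Fock colours $c$ occurring in $\cF$ have distinct values $q_c$. Then $\cF$ is irreducible if and only if $\dn_n\ne0$ for all $n$.
\end{thm}

The hypothesis in (2) only concerns the labelling. If $q_c=q_{c'}$, then \eqref{eq:Fock} defines the same module for both colours, for the same choice of fourth root.

\begin{lem}\label{lem:step}
Suppose that at some point $L:=L_1\otimes\dots\otimes L_{N-1}$ is $n$-cocyclic, $D_n^+(\cF)\ne0$, and $v_N\ne\chi_su_N$ for all $s\in B_{c_N}$ with $\|s\|\le n$. Then $\cF$ is $n$-cocyclic.
\end{lem}

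\begin{proof}
Let $w$ be a singular vector of degree $\le n$. By Lemma \ref{lem:rough}(1), $w_0:=(\bra0_L\otimes1)w$ is nonzero. Let $\zeta$ be an indeterminate, and let $L_N^\zeta$ be $L_N$ with $u_N,v_N$ multiplied by $\zeta$. Composing intertwiners of pairs, we obtain
\[
r(\zeta):\ L_N^\zeta\otimes L\otimes L_N\xrightarrow{\ r'\otimes1\ }L\otimes L_N^\zeta\otimes L_N\xrightarrow{\ 1\otimes r''\ }L\otimes L_N\otimes L_N^\zeta .
\]
We consider only degrees $\le n$. By Theorem \ref{thm:Kac}, every prime factor of $D_m^+(L_i\otimes L_N)$ with $i<N$ and $m\le n$ divides $D_n^+(\cF)$. So $r'$ is regular at $\zeta=1$ by \eqref{eq:reg}. By Lemma \ref{lem:rough}, $L_N\otimes L_N$ is $n$-cocyclic. So $r''$ is regular at $\zeta=1$. There it fixes all covectors $\bra0f_{k_1}\cdots f_{k_m}$, and hence it is the identity.

The vector $\ket0\otimes w$ has the lowest degree in the submodule $L_N^\zeta\otimes\cU w$. So it is killed by all $f_k$, and so is its image under $r(\zeta)$. By Lemma \ref{lem:rough}(2), the same is true for
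\[
w(\zeta):=(\bra0_\cF\otimes1)\,r(\zeta)(\ket0\otimes w)\in L_N^\zeta .
\]
Since $L_N^\zeta$ is $n$-cocyclic, $w(\zeta)=0$. On the other hand $r'$ preserves the degree and the vacuum, and $r''=1$ at $\zeta=1$. Hence $w(1)=w_0\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
If $D_n^\pm$ vanishes at a point, then so do all maximal minors of $M_n^\pm$. This gives one direction of each statement. If $\dn_n\ne0$, then $S_n$ is regular and invertible by \eqref{eq:S}, so $M_n^+$ and $M_n^-$ have the same rank. It therefore suffices to prove the absence of singular vectors.

(1) We apply Lemma \ref{lem:step} inductively. Its last hypothesis is automatic for a Fock module. For a MacMahon module it follows from $d_{NN}(n)\ne0$.

(2) By (1) we may assume that the group $Q$ generated by $q_1,q_2$ has rank one. Then all factors are Fock modules. Assume that $\dn_n\ne0$ for all $n$. By \eqref{eq:reg} all $r_{ij}$ are isomorphisms at the point, so we may reorder the factors. We group them according to the cosets $u_iQ$. By Lemma \ref{lem:rough} it suffices to treat one coset.

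Call a colour $c$ \emph{resonant} if $q_a^kq_b^l=1$ for some $k,l\ge1$, where $\{a,b,c\}=\{1,2,3\}$. Equivalently, $q_c=\chi_s$ for some $s\in B_c$. For a resonant colour we have $\{\chi_s\mid s\in B_c\}=Q$. Since $\dn_n\neq0$ for all $n$, at most one factor in the coset has this colour.

Let $h:Q\to\Z$ be a homomorphism with finite kernel. All $h(q_c)$ are nonzero, and if $c$ is resonant then $h(q_a)h(q_b)<0$. This cannot hold for all three colours. So at most two factors have resonant colours, and these colours differ. We place these factors first. Their product has no singular vector by Lemma \ref{lem:pair}. The other factors are then added one by one using Lemma \ref{lem:step}.
\end{proof}

\section{PBW type bases}\label{sec:PBW}

In this section $q,t$ are indeterminates, and we invert in $\cR$ all nonzero polynomials in $q_1^{1/4},q_2^{1/4}$. Let $\cV:=\cU\ket0\subset\cF$ be the $\cR$-module of descendants. If $\cV_n$ is free, the Gram determinant of any basis is $(D_n^-)^2\det S_n\doteq\dn_n$, up to a unit.

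\begin{fact}[\cite{BS,Sch}]\label{fact:BS}
The algebra generated by the $e_k$ contains elements $\mathbf p_{d,k}$ ($d\ge1$, $k\in\Z$), with $\mathbf p_{1,k}=e_k$. Each $\mathbf p_{d,k}$ is a combination of products $e_{k_1}\cdots e_{k_d}$ of total index $\sum k_a=k$. For an interval $J$, the monomials in the $\mathbf p_{d,k}$ with $k/d\in J$, ordered by slope in either direction, form a basis of a subalgebra $\cS_J$. The automorphism $\theta:e_k\mapsto e_{k+1}$ sends $\mathbf p_{d,k}$ to $\mathbf p_{d,k+d}$. For $l>0$ the derivation $\partial_l:e_k\mapsto e_{k+l}$ is the commutator with a generator of slope $+\infty$, and it preserves $\cS_{(0,\infty)}$.
\end{fact}

\begin{thm}\label{thm:PBW}
(1) Suppose that $\cF$ has $M$ MacMahon factors. Let $\cV'$ be the $\cR$-module of descendants in the product of the Fock factors. Then $\cV\cong\cS_{(0,M]}\otimes\cV'$ as graded $\cR$-modules. If $M=N$, the ordered monomials in the $\mathbf p_{d,k}$ with $1\le k\le dM$, applied to $\ket0$, form a basis of $\cV$.

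(2) If all Fock factors have the same colour, then Ohkubo's PBW type vectors form a basis of $\cV'$, and $\cV$ is free.

(3) For $N=3$ and $(c_1,c_2,c_3)=(1,2,3)$, the module $\cV_3$ is not free.
\end{thm}

\begin{proof}
(1) Let $\tau$ be the endomorphism $e(z)\mapsto\prod_{c_i=0}(z-u_i)\,e(z)$. It multiplies $e(z_1)\cdots e(z_d)$ by a symmetric polynomial, so on such products it is a polynomial in the $\partial_l$. Hence it preserves $\cS_{(0,\infty)}$, and it equals $\theta^M$ plus terms of lower total index. We have $\cS_{(0,\infty)}=\cS_{(0,M]}\,\theta^M(\cS_{(0,\infty)})$. Induction on the total index gives
\[
\cS_{(0,\infty)}=\cS_{(0,M]}\,\tau(\cS_{(0,\infty)}).
\]
Let $b\in\cS_{(0,\infty)}$, and consider the coefficient of $\ket{P_\vp}$ in $\tau(b)\ket0$. By Proposition \ref{prop:Pieri}, it vanishes if $\pi^{(i)}\neq\emptyset$ for some $i$ with $c_i=0$, because $\vp$ then has a box of weight $u_i$. Otherwise, by \eqref{eq:Pieri}, it is the corresponding coefficient of $b\ket0\in\cV'$ times a factor depending only on $\vp$. So the map
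\[
\cS_{(0,M]}\otimes\cV'\to\cV,\qquad a\otimes b\ket0\mapsto a\,\tau(b)\ket0
\]
is well defined. It is surjective, since $\cV=\cS_{(0,\infty)}\ket0$ by \eqref{eq:ann}. The character of $\cS_{(0,M]}$ is $Z_0^M$, so both sides are torsion free of rank $P(n)$ in degree $n$. Hence the map is an isomorphism.

(2) We may assume that the colour is $3$. Ohkubo's higher currents arise from $X^+(z)$ through quadratic relations with coefficients in $\mathbb Q(q,t)$ \cite{O1,N1}. So his vectors and covectors are descendants, and the determinants of their coordinates are multiples of $D_n^-$ and $D_n^+$. By \eqref{eq:Ohkubo} and Theorem \ref{thm:Kac}, the product of these two determinants is $D_n^+D_n^-$ up to a unit. So the first is $D_n^-$ up to a unit, and his vectors span $\cV'_n$ by Cramer's rule.

(3) Let $\mathcal O$ be the localization of $\cR$ at the prime $\mathfrak p=(u_1-v_2,\,u_2-v_3,\,u_3-v_1)$. It has height two, because $q_1q_2q_3=1$. Let $\vp$ have one box in each place. Modulo $\mathfrak p$ it is the only tuple with weights $\{u_1,u_2,u_3\}$: a second box in the $i$-th diagram would have weight $q_cu_i$ with $c\ne i$, which is not in this set. By \eqref{eq:weights}, the projector onto $\ket{P_\vp}$ is a polynomial in the $\Psi_k$ over $\mathcal O$. So $\cV_3\otimes\mathcal O$ has a direct summand $\mathfrak a\ket{P_\vp}$, where $\mathfrak a$ is a fractional ideal.

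The $u_i$ are distinct modulo $\mathfrak p$. Hence $\mathfrak a$ is generated by the six products of coefficients $\se$, one for each order of adding the boxes. By \eqref{eq:Pieri}, up to units and a common factor these products are
\[
\prod_{i\text{ before }j}\ \prod_{c=1}^3(u_i-q_cu_j).
\]
Each is a unit times a product of one or two of the three generators of $\mathfrak p$, and each generator occurs alone for one order. Thus $\mathfrak a\cong\mathfrak p\mathcal O$, which is not projective.
\end{proof}

\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{lem:pair}}\label{app:fermion}

By symmetry let $(c_1,c_2)=(1,2)$. We show that every nonzero graded submodule $W$ contains the vacuum.

Let $\sa_n$ be the bosons of $L_1$, and let $\sbo_n$ be those of $L_2$ multiplied by $q_1^{-n/2}$ ($n\neq 0$). For $n>0$ put
\begin{align*}
h_{-n}&:=(1-q_1^n)\sa_{-n}+(1-q_2^n)\sbo_{-n}, & \alpha_{-n}&:=\frac{q_1^n\sa_{-n}-\sbo_{-n}}{1-q_3^{-n}},\\
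h_n&:=(1-q_1^n)\sa_n+q_1^n(1-q_2^n)\sbo_n, & \alpha_n&:=\frac{\sbo_n-\sa_n}{1-q_3^n}.
\end{align*}
The $h_{\pm n}$ are the modes of $\log\psi^\pm(z)$, up to nonzero scalars. Direct calculation gives $[h_n,h_{-n}]\ne0$, $[h_m,\alpha_n]=0$ and $[\alpha_n,\alpha_{-n}]=1/n$. Therefore $W$ is the tensor product of the Fock space of $h$ with a nonzero graded subspace $W'$ of the Fock space of $\alpha$. Set
\[
\Gamma(z,w):=\exp\Bigl(\sum_{n>0}(z^n-w^n)\alpha_{-n}\Bigr)\exp\Bigl(-\sum_{n>0}(z^{-n}-w^{-n})\alpha_n\Bigr).
\]
The two terms of $\Delta X^+(z)$ have creation modes $\sa_{-n}$ and $(1-q_1^n)\sa_{-n}+\sbo_{-n}$, and annihilation modes $\sa_n$ and $\sbo_n$. Substituting
\[
\sa_{-n}=\frac{h_{-n}}{1-q_3^{-n}}+(1-q_2^n)\alpha_{-n},\qquad
\sa_n=\frac{h_n}{1-q_3^{-n}}-(1-q_2^{-n})\alpha_n,
\]
we get $X^+(z)=Y(z)T(z)$. Here $Y(z)$ is a normally ordered exponential of the $h_n$, and
\[
T(z)=(1-q_1)u_1\Gamma(z,q_2z)+(1-q_2)u_2\Gamma(z/q_3,q_2z).
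\]
So $W'$ is stable under the modes of $T(z)$.

By the boson-fermion correspondence \cite[Lecture 5]{KR}, the Fock space of $\alpha$ is the semi-infinite wedge space of charge zero, whose vacuum occupies the places $i\le0$. In terms of the normally ordered matrix units $E_{ij}$ we have $\Gamma(z,w)=1+(1-w/z)\sum_{i,j}z^iw^{-j}E_{ij}$. Define
\[
\varepsilon_i:=q_2^{-i}(v_1-q_3^{-i}u_2)=v_1q_2^{-i}-u_2q_1^i,\qquad
T_l[y]:=\sum_{i\in\Z}\varepsilon_iy^iE_{i,i+l}.
\]
Up to a nonzero factor and an additive constant, the $l$-th mode of $T(z)$ is $T_l[1]$.

Write $\varepsilon_i=Aa^i+Bb^i$ with $\{a,b\}=\{q_2^{-1},q_1\}$ and $A,B\neq0$. We can choose the labelling so that $ab^k\ne1$ for all $k\ge1$. Indeed, $ab^k=1=ba^{k'}$ implies $b^{kk'-1}=1$, hence $k=k'=1$ and $q_1=q_2$, which is excluded.

We claim that $T_l[b^k]$ preserves $W'$ for all $l\in\Z$ and $k\ge0$. This is known for $k=0$. Modulo scalars,
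\[
\bigl[T_{l-m}[b^k],T_m[1]\bigr]=A\bigl(a^{l-m}-(ab^k)^m\bigr)T_l[ab^k]+B\bigl(b^{l-m}-b^{(k+1)m}\bigr)T_l[b^{k+1}]
\]
for all $m\in\Z$. The number $b^{-1}$ differs from $a^{-1}$, $ab^k$ and $b^{k+1}$. By the linear independence of exponential functions of $m$, the coefficient of $b^{-m}$ preserves $W'$. This coefficient is $Bb^lT_l[b^{k+1}]$, and the claim follows by induction.

For $l\ne0$, only finitely many $E_{i,i+l}$ act nontrivially in a given degree, and the $b^i$ are distinct. Hence each $\varepsilon_iE_{i,i+l}$ preserves $W'$. The hypothesis of the lemma says that $\varepsilon_i\ne0$ for $i\le0$. So $W'$ is stable under all $E_{ij}$ with $i\le0<j$.

In a nonzero vector of $W'$, choose a wedge monomial with the largest number of occupied positive places. Take a product of such $E_{ij}$ which sends this monomial to the vacuum, up to sign. It kills all other monomials of the vector. Thus $W'$ contains the vacuum. \qed

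\section{Proof of Lemma \ref{lem:average}}\label{app:average}

Let $c\ne0$. On the Fock module, $X_0^+=\Psi_1$ has the eigenvalues $w_cu(1-\kappa_c\chi_\pi)$. We compute its graded trace from \eqref{eq:Fock}, one oscillator at a time. This gives
\[
1-\kappa_c\langle\chi\rangle_c=\exp\Bigl(\sum_{n>0}[\sa_n,\sa_{-n}]\frac{x^n}{1-x^n}\Bigr)=E(\kappa_c).
\]

Now let $c=0$ and $a:=q_1q_2=q_3^{-1}$. The boxes of $\pi$ with $s_1-s_2=k$ form a partition $\lambda^{k}$, with rows indexed by $\min(s_1,s_2)$ and columns by $s_3$. With $C(\lambda):=\sum_{(i,j)\in\lambda}q_3^{j-i}$ we have
\begin{equation}\label{eq:slices}
\chi_\pi=\sum_{k\ge0}q_1^kC(\lambda^k)+\sum_{k\ge1}q_2^kC(\lambda^{-k}).
\end{equation}
By Okounkov and Reshetikhin \cite{OR}, under the weight $x^{|\pi|}/Z_0$ the slice $\lambda^k$ has the distribution $s_\lambda(\mathbf y)s_\lambda(\mathbf y')/\Pi$. Here $\mathbf y=(x^{|k|+1},x^{|k|+2},\dots)$, $\mathbf y'=(1,x,\dots)$, and $\Pi=\sum_\lambda s_\lambda(\mathbf y)s_\lambda(\mathbf y')$ is the Cauchy kernel.

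The zero mode of
\[
\exp\Bigl(\sum_{n>0}\frac{1-a^n}np_nz^n\Bigr)\exp\Bigl(-\sum_{n>0}(1-a^{-n})z^{-n}\frac\partial{\partial p_n}\Bigr)
\]
is the Macdonald operator with both parameters equal to $q_3$. Its eigenvalue on $s_\lambda$ is $1-(1-a)(1-q_3)C(\lambda)$. Applying it to $\Pi$, we see that the average of this eigenvalue is the constant term in $z$ of
\[
\frac{(ax^{|k|+1}z)_\infty\,(1/z)_\infty}{(x^{|k|+1}z)_\infty\,(1/az)_\infty}.
\]
By the $q$-binomial theorem, this constant term is $\sum_{m\ge0}\frac{(a)_m^2}{(x)_m^2}(x/a)^mx^{|k|m}$. We insert this into \eqref{eq:slices} and sum the geometric series in $k$:
\[
1-\kappa\langle\chi\rangle_0=\sum_{m\ge0}\frac{1-ax^{2m}}{1-a}\,
\frac{(a)_m^2\,(q_1)_m(q_2)_m}{(x)_m^2\,(q_1x)_m(q_2x)_m}\Bigl(\frac xa\Bigr)^m .
\]
Rogers' ${}_6\phi_5$ summation \cite[(II.20)]{GR} states that
\begin{multline*}
\sum_{m\ge0}\frac{1-ax^{2m}}{1-a}\frac{(a)_m(b)_m(c)_m(d)_m}{(x)_m(ax/b)_m(ax/c)_m(ax/d)_m}\Bigl(\frac{ax}{bcd}\Bigr)^m\\
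=\frac{(ax)_\infty(ax/bc)_\infty(ax/bd)_\infty(ax/cd)_\infty}{(ax/b)_\infty(ax/c)_\infty(ax/d)_\infty(ax/bcd)_\infty}.
\end{multline*}
Taking $(b,c,d)=(q_1,q_2,a)$, we obtain
\[
1-\kappa\langle\chi\rangle_0=\frac{(x/q_1)_\infty(x/q_2)_\infty(x/q_3)_\infty}{(q_1x)_\infty(q_2x)_\infty(q_3x)_\infty}=E(\kappa).
\]
This proves the lemma. \qed

\begin{thebibliography}{99}
\bibitem{AFHKSY} H. Awata, B. Feigin, A. Hoshino, M. Kanai, J. Shiraishi and S. Yanagida, Notes on Ding-Iohara algebra and AGT conjecture, arXiv:1106.4088.
\bibitem{AFMO} H. Awata, M. Fukuma, Y. Matsuo and S. Odake, Character and determinant formulae of quasifinite representation of $W_{1+\infty}$ algebra, Comm. Math. Phys. 172 (1995).
\bibitem{AKOS} H. Awata, H. Kubo, S. Odake and J. Shiraishi, Quantum $W_N$ algebras and Macdonald polynomials, Comm. Math. Phys. 179 (1996).
\bibitem{BFM} M. Bershtein, B. Feigin and G. Merzon, Plane partitions with a ``pit'': generating functions and representation theory, Selecta Math. 24 (2018).
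\bibitem{BCS} J.-E. Bourgine, L. Cassia and A. Stoyan, Generalized Macdonald functions and quantum toroidal $\mathfrak{gl}(1)$ algebra, arXiv:2508.19704.
\bibitem{BP} P. Bouwknegt and K. Pilch, On deformed $W$-algebras and quantum affine algebras, Adv. Theor. Math. Phys. 2 (1998).
\bibitem{BS} I. Burban and O. Schiffmann, On the Hall algebra of an elliptic curve, I, Duke Math. J. 161 (2012).
\bibitem{CP} V. Chari and A. Pressley, Quantum affine algebras, Comm. Math. Phys. 142 (1991).
\bibitem{FHHSY} B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi and S. Yanagida, A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials, J. Math. Phys. 50 (2009).
\bibitem{FJMM1} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, Quantum toroidal $\mathfrak{gl}_1$ algebra: plane partitions, Kyoto J. Math. 52 (2012), arXiv:1110.5310.
\bibitem{FJMM2} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, Finite type modules and Bethe ansatz for quantum toroidal $\mathfrak{gl}_1$, Comm. Math. Phys. 356 (2017), arXiv:1603.02765.
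\bibitem{FJM} B. Feigin, M. Jimbo and E. Mukhin, Extensions of a commuting pair of quantum toroidal $\mathfrak{gl}_1$, arXiv:2512.21750.
\bibitem{FOS} M. Fukuda, Y. Ohkubo and J. Shiraishi, Generalized Macdonald functions on Fock tensor spaces and duality formula for changing preferred direction, arXiv:1903.05905.
\bibitem{GaR} D. Gaiotto and M. Rap\v{c}\'ak, Vertex algebras at the corner, arXiv:1703.00982.
\bibitem{GR} G. Gasper and M. Rahman, Basic Hypergeometric Series, 2nd ed., Cambridge University Press, 2004.
\bibitem{HMNW} K. Harada, Y. Matsuo, G. Noshita and A. Watanabe, $q$-deformation of corner vertex operator algebras by Miura transformation, JHEP (2021).
\bibitem{H} D. Hernandez, Cyclicity and R-matrices, arXiv:1710.05756.
\bibitem{KR} V. G. Kac and A. K. Raina, Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras, World Scientific, 1987.
\bibitem{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, Simplicity of heads and socles of tensor products, Compos. Math. 151 (2015).
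\bibitem{Miki} K. Miki, A $(q,\gamma)$ analog of the $W_{1+\infty}$ algebra, J. Math. Phys. 48 (2007).
\bibitem{MY} K. Mimachi and Y. Yamada, Singular vectors of the Virasoro algebra in terms of Jack symmetric polynomials, Comm. Math. Phys. 174 (1995).
\bibitem{N1} A. Negu\c{t}, The $q$-AGT-W relations via shuffle algebras, arXiv:1608.08613.
\bibitem{N2} A. Negu\c{t}, Category $\mathcal O$ for quantum loop algebras, arXiv:2501.00724.
\bibitem{O1} Y. Ohkubo, Singular vector of Ding-Iohara-Miki algebra and Hall-Littlewood limit of 5D AGT conjecture, PhD thesis, Nagoya University, 2017, arXiv:1703.10990.
\bibitem{O2} Y. Ohkubo, Kac determinant and singular vector of the level $N$ representation of Ding-Iohara-Miki algebra, arXiv:1706.02243.
\bibitem{OR} A. Okounkov and N. Reshetikhin, Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram, J. Amer. Math. Soc. 16 (2003).
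\bibitem{Pr} T. Proch\'azka, Exploring $\mathcal W_\infty$ in the quadratic basis, arXiv:1411.7697.
\bibitem{PR} T. Proch\'azka and M. Rap\v{c}\'ak, $\mathcal W$-algebra modules, free fields, and Gukov-Witten defects, arXiv:1808.08837.
\bibitem{Sch} O. Schiffmann, Drinfeld realization of the elliptic Hall algebra, J. Algebraic Combin. 35 (2012).
\end{thebibliography}

\end{document}
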